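\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{enumitem}
\usepackage[linewidth=1pt]{mdframed}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\renewcommand{\qedsymbol}{$\blacksquare$}

\newcommand{\cls}[1]{\ensuremath{\mathit{#1}^{X\leftrightarrow Y}}}
\newcommand{\Pxy}{\cls{P}}
\newcommand{\PNP}{\cls{PNP}}
\newcommand{\PNPr}{\ensuremath{\mathit{PNP}_{\square}^{X\leftrightarrow Y}}}
\newcommand{\Listen}{\ensuremath{[(X\leftrightarrow Y)\to Z]}}
\newcommand{\OneWay}{\ensuremath{[(X,Y)\to Z]}}
\newcommand{\Shared}{\ensuremath{[(X,Z)\leftrightarrow(Y,Z)]}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
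\newcommand{\cR}{\mathcal R}

\newcounter{pt}
\newcommand{\point}[1]{\par\medskip\noindent\refstepcounter{pt}%
\textbf{\S\thept.~#1}\quad\ignorespaces}

\title{A short proof that patterned non-determinism\\
admits efficient exhaustive search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $f_1,\dots,f_m$ be total bipartite Boolean functions, each of
deterministic communication complexity at most $k$, and suppose that the set
$\{i\mid f_i(x,y)=\top\}$ takes at most $2^\ell$ values as $(x,y)$ varies.
Gavinsky proved that this set can be computed deterministically at a cost
polynomial in $k$ and $\ell$.

We give a one-page proof, made of one induction and a protocol with one loop.
The cost is $O(k\ell(k+\ell))$, where the original argument gives
$O((k+\ell)^6\ell)$.

Gavinsky's other two results, the equality $\PNP=\Pxy$ and the theorem on
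three-party communication with a listening player, follow at once, also with
cubic bounds.
\end{abstract}

\section{Introduction}

Let a total function $f(x,y)=\bigvee_{i=1}^m f_i(x,y)$ be given by a
non-deterministic protocol: the index $i$ is a witness, and Alice and Bob can
evaluate $f_i(x,y)$ by exchanging at most $k$ bits. An efficient protocol of this
kind can be made deterministic if no input has two valid witnesses
(Yannakakis~\cite{Y91}), or if every input has few of them (Karchmer, Newman,
Saks and Wigderson~\cite{KNSW94}).

Gavinsky~\cite{G23} found that it suffices to have few \emph{sets} of valid
witnesses, however large those sets are. Call the values of
\[
F(x,y)=\{i\mid f_i(x,y)=\top\}
\]
\emph{patterns}, and suppose that there are at most $2^\ell$ of them. The main
theorem of~\cite{G23} says that the players can then compute all of $F(x,y)$
deterministically, at a cost polynomial in $k$ and $\ell$. This task is called
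\emph{exhaustive witness-searching}. The proof has three layers. The first is a
probabilistic construction of hitting sets. The second uses it to find a single
witness, by a protocol whose analysis follows four nested measures of progress.
The third calls that protocol repeatedly to identify the pattern.

We compute $F$ directly. Call an accepting and a rejecting rectangle of the
same $f_i$ a \emph{conflict}. The players keep a rectangle that contains their
input, and every message halves the number of conflicts with both members
meeting that rectangle. An induction on the number of patterns shows that
$(k+1)\ell$ bits are enough for such a message. After at most $2(k+\ell)$
messages no conflict is left and $F(x,y)$ is known, so the total cost is at most
\[
2\ell(k+1)(k+\ell)
\]
(Theorem~\ref{t:search}). The proof uses nothing about communication beyond
the rectangle property of protocols.

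The cost is printed in~\cite{G23} as $O(k^6\ell)$. The proof there requires $k$
to bound the logarithm of the number of patterns as well, so what it establishes
in general is $O(\max\{k,\ell\}^6\ell)$. This reading is necessary: for
unrelated $k$ and $\ell$ the printed bound is false (Section~\ref{ss:cost}).
Theorem~\ref{t:search} implies the established bound for all $k$ and $\ell$, and
the printed one whenever $\ell\le k^5$.

The other results of~\cite{G23} become short corollaries. Patterned
non-determinism is simulated deterministically with the exponent $3$ in place
of $6$ (Section~\ref{ss:pnp}), and the three-party theorem holds with the bound
displayed above (Section~\ref{s:three}).

\subsection*{Related work}

The models, the qualitative statements and the reduction in
Section~\ref{s:three} are due to Gavinsky~\cite{G23}, whose proof is the only
earlier one that we know of. Grossman, Grossman, Naor and Shulman~\cite{GGNS26}
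recently gave a protocol of cost $O(t(k+\log(1+m/t))^2)$ that lists all valid
witnesses when every input has at most $t$ of them. That bound is at least
linear in $t$, so it does not cover large patterns.

Our argument adapts several known ideas. Disjoint rectangles share no row or
share no column, and this drives the protocols of Aho, Ullman and
Yannakakis~\cite{AUY83} and of~\cite{Y91}. Lov\'asz and Saks~\cite{LS93} and
Nisan and Wigderson~\cite{NW95} pass to the rows or to the columns of a
monochromatic rectangle so as to roughly halve the rank; our base case does the
same to the number of conflicts. The inductive step deletes whole rows or columns
in order to be left with a rectangle, as in the work of Impagliazzo and
Williams~\cite{IW10} on $\mathit{P}^{\mathit{NP}}$ communication (see
also~\cite{PSS14}). Treating the less popular value of a coordinate first is
familiar from learning theory~\cite{L88,B92}, and the third layer
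of~\cite{G23} halves the family of patterns in this way. Our contribution is the
choice of conflicts as the measure of progress, together with
Lemma~\ref{l:strips}, which joins these ideas in a single induction.

\section{Preliminaries and definitions}

All sets are finite, $[m]=\{1,\dots,m\}$, logarithms are binary, and $\top,\bot$
are the two truth values. The parameters $k$ and $\ell$ are positive integers.

A \emph{rectangle} in $\cA\times\cB$ is a possibly empty set $A\times B$ with
$A\subseteq\cA$ and $B\subseteq\cB$. The elements of $A$ are its \emph{rows} and
those of $B$ are its \emph{columns}. A \emph{strip} of $A\times B$ is a
subrectangle of the form $A'\times B$ (a \emph{horizontal} strip) or $A\times B'$
(a \emph{vertical} strip).

\subsection{Communication complexity}

We use the standard model of deterministic protocols as binary
trees~\cite{KN97}. Alice holds $x\in\cA$, Bob holds $y\in\cB$, and the cost is the
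depth of the tree. All functions are total.

\begin{definition}[\Pxy]
For $f\colon\cA\times\cB\to\{\top,\bot\}$, let $\Pxy(f)$ be the least cost of a
deterministic protocol at the end of which Bob knows $f(x,y)$.
\end{definition}

The name of a complexity measure also denotes the class of functions on $n$-bit
inputs for which the measure is poly-logarithmic in $n$. Protocols of such cost
are called \emph{efficient}.

A protocol of cost $k$ has at most $2^k$ transcripts. The inputs with a given
transcript form a rectangle, and inside it Bob's answer depends only on the
column. This gives the following.

\begin{fact}\label{f:rect}
If $\Pxy(f)\le k$, then each of $f^{-1}(\top)$ and $f^{-1}(\bot)$ is a union of
at most $2^k$ rectangles.
\end{fact}

\section{Patterned non-determinism}

The following notions come from~\cite{G23}.

\begin{definition}[Patterns]
The \emph{exhaustive-search function} of
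$f_1,\dots,f_m\colon\cA\times\cB\to\{\top,\bot\}$ is
$F(x,y)=\{i\in[m]\mid f_i(x,y)=\top\}$. Its values are the \emph{patterns} of the
family. We write $F(R)$ for the set of patterns that occur on a rectangle $R$.
\end{definition}

\begin{definition}[\PNP\ and \PNPr]
$\PNP(f)$ is the least $k$ such that $f=\bigvee_i f_i$ for a family with at most
$2^k$ patterns in which every $f_i$ satisfies $\Pxy(f_i)\le k$. The measure
$\PNPr(f)$ is defined in the same way, with every $f_i$ required to be the
indicator of a rectangle.
\end{definition}

\subsection{Exhaustive witness-searching}\label{ss:search}

\begin{theorem}\label{t:search}
Let $f_1,\dots,f_m\colon\cA\times\cB\to\{\top,\bot\}$ have at most $2^\ell$
patterns, and let $\Pxy(f_i)\le k$ for every $i$. Then there is a deterministic
protocol of cost at most $2\ell(k+1)(k+\ell)$ whose transcript determines
$F(x,y)$.
\end{theorem}

Using Fact~\ref{f:rect}, fix for every $i$ and every $b\in\{\top,\bot\}$ a family
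$\cR_i^b$ of at most $2^k$ rectangles whose union is $f_i^{-1}(b)$. A
\emph{conflict} of a rectangle $Q$ is a triple $(i,r^\top,r^\bot)$ in which
$r^\top\in\cR_i^\top$ and $r^\bot\in\cR_i^\bot$ both meet $Q$. Call a strip of $Q$
\emph{light} if it has at most half as many conflicts as $Q$.

\begin{lemma}\label{l:strips}
Let $R\subseteq Q$ be rectangles and $t=|F(R)|$. Then $R$ can be covered by at
most $t^{k+1}$ light strips of $Q$.
\end{lemma}

\begin{proof}
Fix $Q=A\times B$ and use induction on $t$. If $t=0$, then $R$ is empty.

\point{One pattern.}
Let $t=1$ and $R=A'\times B'$. Both strips $A'\times B$ and $A\times B'$ contain
$R$. A rectangle that meets both strips has a row in $A'$ and a column in $B'$,
so it meets $R$. Hence a conflict $(i,r^\top,r^\bot)$ common to the two strips
would make $f_i$ take both values on $R$, contrary to $t=1$. The conflicts of the
two strips are therefore disjoint sets of conflicts of $Q$, and one of the strips
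is light.

\point{Several patterns.}
Let $t\ge2$, so that some $f_i$ is not constant on $R$. The value of $f_i$ splits
$F(R)$ into two non-empty parts. Choose the value $b$ whose part has size
$s\le t/2$.

For every $r\in\cR_i^b$, at most $s<t$ patterns occur on the rectangle $R\cap r$.
Applying the inductive hypothesis to each of these rectangles, we cover
$R\cap f_i^{-1}(b)$ by at most $2^k s^{k+1}$ light strips.

Now delete these strips from $R$. Each deletion removes whole rows or whole
columns of $R$, so \emph{what remains is a rectangle}. It avoids $f_i^{-1}(b)$,
and so at most $t-s<t$ patterns occur on it. By the inductive hypothesis it is
covered by at most $(t-s)^{k+1}$ light strips. As $2s\le t$, the total number of
strips is at most
\[
2^k s^{k+1}+(t-s)^{k+1}\;\le\; t^k\cdot s+t^k\cdot(t-s)\;=\;t^{k+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:search}]
We may assume that $m<4^\ell$. Indeed, for every two patterns keep one index that
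belongs to exactly one of them, and discard all indices not kept. Distinct
patterns stay distinct, so the new $F$ determines the old one.

Lemma~\ref{l:strips} with $R=Q$ covers any rectangle $Q$ by at most
$2^{(k+1)\ell}$ of its light strips. The players agree in advance on such a cover
for every $Q$. On input $(x,y)$ they act as follows.

\begin{mdframed}
\begin{enumerate}[noitemsep,topsep=3pt]
\item Let $Q=\cA\times\cB$.
\item While $Q$ has a conflict:
  \begin{itemize}[noitemsep,topsep=2pt]
  \item if every row of $Q$ lies in a horizontal strip of its cover, Alice names
  such a strip containing the row $x$;
  \item otherwise Bob names a vertical strip of the cover containing the
  column $y$;
  \item the named strip becomes the new $Q$.
  \end{itemize}
\item Output the pattern that occurs on $Q$.
\end{enumerate}
\end{mdframed}

\point{The protocol is well defined and correct.}
Every update preserves $(x,y)\in Q$, and the transcript determines $Q$ and hence
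the next speaker. If Bob has to speak, then some row $x'$ of $Q$ lies in no
horizontal strip of the cover. The point $(x',y)$ is then covered by a vertical
strip, which he can name. At the end $Q$ has no conflict, so every $f_i$ is
constant on $Q$ and the only pattern there is $F(x,y)$.

\point{The cost is as claimed.}
Initially there are at most $m\cdot4^k<2^{2(k+\ell)}$ conflicts. Every iteration
at least halves their number, so there are at most $2(k+\ell)$ iterations. Each
of them takes $(k+1)\ell$ bits.
\end{proof}

\subsection{Patterned non-determinism vs.\ determinism}\label{ss:pnp}

\begin{corollary}
Every total Boolean function $f$ satisfies
\[
\Pxy(f)\in O\bigl(\PNP(f)^3\bigr)
\qquad\text{and}\qquad
\Pxy(f)\in O\bigl(\PNPr(f)^2\bigr).
\]
Consequently, $\PNP=\PNPr=\Pxy$.
\end{corollary}

\begin{proof}
If $f=\bigvee_i f_i$, then $f(x,y)=\top$ exactly when $F(x,y)\ne\emptyset$. For
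the first bound apply Theorem~\ref{t:search} with $k=\ell=\PNP(f)$. For the
second take $k=1$ and $\ell=\PNPr(f)$: one bit from Alice lets Bob decide
membership in a rectangle. Conversely, a deterministic protocol of cost $c$
splits $f^{-1}(\top)$ into at most $2^c$ disjoint rectangles, and their
indicators have at most $2^c+1$ patterns.
\end{proof}

In~\cite{G23} the two bounds are proved by separate protocols, with the
exponents $6$ and $2$.

\subsection{The dependence on the number of patterns}\label{ss:cost}

We now justify the remark in the introduction about the bound $O(k^6\ell)$. No
other part of the paper depends on this subsection. Let $\chi_1(h)$ be the least
number of rectangles that partition $h^{-1}(\top)$.

\begin{fact}[G\"o\"os, Pitassi and Watson~\cite{GPW18}]
There is a sequence of total Boolean functions $h$ with $\chi_1(h)\to\infty$ and
$\Pxy(h)\ge(\log\chi_1(h))^{2-o(1)}$.
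\end{fact}

Let $f_1,\dots,f_m$ be the indicators of the rectangles in an optimal partition
for such an $h$. Every pattern is empty or a singleton, so the hypotheses of
Theorem~\ref{t:search} hold with $k=1$ and $\ell=\lceil\log(\chi_1(h)+1)\rceil$.
Since $F$ determines $h$, computing $F$ takes $\ell^{2-o(1)}$ bits. Hence no
bound of the form $\mathrm{poly}(k)\cdot\ell$ holds for all $k$ and $\ell$.

Pabbaraju~\cite{P26} has sharpened the separation to $\Omega(\log^2\chi_1(h))$.
For constant $k$, the bound of Theorem~\ref{t:search} is thus optimal up to a
constant factor.

\section{Three-party communication with a listening player}\label{s:three}

Let $g\colon\cA\times\cB\times\cC\to\{0,1\}$ be total. Three deterministic ways
of computing $g(x,y,z)$ are compared in~\cite{G23}.

\begin{definition}[Three-party models]
In each of the following models the cost is the worst-case number of bits sent.
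\begin{itemize}[noitemsep,topsep=3pt]
\item In \Listen, the holders of $x$ and of $y$ run a two-party protocol.
Charlie, who holds $z$, answers after seeing the transcript.
\item In \OneWay, a player who holds $(x,y)$ sends one message to Charlie, who
holds $z$ and answers.
\item In \Shared, the holders of $(x,z)$ and of $(y,z)$ run a two-party protocol,
and the latter answers.
\end{itemize}
\end{definition}

\begin{theorem}
If $g$ has complexity at most $k$ in \Shared\ and at most $\ell$ in \OneWay, then
its complexity in \Listen\ is at most $2\ell(k+1)(k+\ell)$. Moreover, $g$ has an
efficient protocol in \Listen\ exactly when it has efficient protocols in both
other models.
\end{theorem}

\begin{proof}
For $z\in\cC$, let $f_z(x,y)=\top$ exactly when $g(x,y,z)=1$. Fixing $z$ in the
\Shared-protocol shows that $\Pxy(f_z)\le k$. The message of the \OneWay-protocol
determines $F(x,y)=\{z\mid g(x,y,z)=1\}$, so the family $(f_z)_{z\in\cC}$ has at
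most $2^\ell$ patterns. Alice and Bob run the protocol of Theorem~\ref{t:search}.
Charlie reads $F(x,y)$ off the transcript and checks whether it contains $z$.

In the other direction, a \Listen-protocol can be run in either of the other
models at no extra cost. The holder of $(x,y)$ can produce its whole transcript,
and the holder of $(y,z)$ can answer in place of Charlie.
\end{proof}

\section{Conclusions}

Exhaustive witness-searching comes down to one covering statement: a rectangle
with few patterns is a union of few strips, each of which halves the number of
conflicts. The protocols for the functions $f_i$ entered only through
Fact~\ref{f:rect}, and the rectangles in $\cR_i^b$ were allowed to overlap.
Theorem~\ref{t:search} therefore holds, with the same bound, whenever every
$f_i^{-1}(b)$ is a union of at most $2^k$ rectangles. For $m=\ell=1$ this is the
quadratic simulation behind $\cls{NP}\cap\cls{coNP}=\Pxy$~\cite{AUY83}.

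The best possible joint dependence on $k$ and $\ell$ is left open. Can the cost
$O(k^2\ell+k\ell^2)$ be lowered to $O(k^2\ell+\ell^2)$?

\begin{thebibliography}{KNSW94}

\bibitem[AUY83]{AUY83}
A.~Aho, J.~Ullman and M.~Yannakakis.
On notions of information transfer in VLSI circuits.
\emph{Proceedings of the 15th Symposium on Theory of Computing}, 133--139, 1983.

\bibitem[Blu92]{B92}
A.~Blum.
Rank-$r$ decision trees are a subclass of $r$-decision lists.
\emph{Information Processing Letters} 42(4), 183--185, 1992.

\bibitem[Gav23]{G23}
D.~Gavinsky.
Patterned non-determinism in communication complexity.
arXiv:2311.02659; ECCC TR23-166, 2023.

\bibitem[GGNS26]{GGNS26}
O.~Grossman, T.~Grossman, M.~Naor and J.~Shulman.
Inevitable knowledge in communication complexity and the LOCAL model.
arXiv:2612.33714, 2026.

\bibitem[GPW18]{GPW18}
M.~G\"o\"os, T.~Pitassi and T.~Watson.
Deterministic communication vs.\ partition number.
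\emph{SIAM Journal on Computing} 47(6), 2435--2450, 2018.

\bibitem[IW10]{IW10}
R.~Impagliazzo and R.~Williams.
Communication complexity with synchronized clocks.
\emph{Proceedings of the 25th Conference on Computational Complexity}, 2010.

\bibitem[KN97]{KN97}
E.~Kushilevitz and N.~Nisan.
\emph{Communication Complexity}.
Cambridge University Press, 1997.

\bibitem[KNSW94]{KNSW94}
M.~Karchmer, I.~Newman, M.~Saks and A.~Wigderson.
Non-deterministic communication complexity with few witnesses.
\emph{Journal of Computer and System Sciences} 49(2), 247--257, 1994.

\bibitem[Lit88]{L88}
N.~Littlestone.
Learning quickly when irrelevant attributes abound: a new linear-threshold
algorithm.
\emph{Machine Learning} 2, 285--318, 1988.

\bibitem[LS93]{LS93}
L.~Lov\'asz and M.~Saks.
Communication complexity and combinatorial lattice theory.
\emph{Journal of Computer and System Sciences} 47(2), 322--349, 1993.

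\bibitem[NW95]{NW95}
N.~Nisan and A.~Wigderson.
On rank vs.\ communication complexity.
\emph{Combinatorica} 15(4), 557--565, 1995.

\bibitem[Pab26]{P26}
C.~Pabbaraju.
Optimal unambiguous DNFs and Alon--Saks--Seymour.
arXiv:2608.02533, 2026.

\bibitem[PSS14]{PSS14}
P.~Papakonstantinou, D.~Scheder and H.~Song.
Overlays and limited memory communication.
\emph{Proceedings of the 29th Conference on Computational Complexity}, 2014.

\bibitem[Yan91]{Y91}
M.~Yannakakis.
Expressing combinatorial optimization problems by linear programs.
\emph{Journal of Computer and System Sciences} 43(3), 441--466, 1991.

\end{thebibliography}

\end{document}
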